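\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Orb}{\mathcal{O}_\lambda}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
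\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Normal forms for Gelfand--Cetlin systems of $\mathrm{SO}(n)$- and $\mathrm{U}(n)$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Gelfand--Cetlin system near each of its fibers, on every co-adjoint orbit of $\SO(n)$ and $\UU(n)$. An explicit symplectomorphism identifies the system with a product of homogeneous models. It is defined over the whole open star of the relevant face, which is the largest possible domain. In particular, every Lagrangian fiber has a fiberwise convex Weinstein neighborhood of full volume. We also find Lagrangian fibers that are not homotopy equivalent to any product of Stiefel manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

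Let $\Orb$ be a co-adjoint orbit of $\SO(n)$ or $\UU(n)$. Guillemin and Sternberg \cite{GS1} showed that the eigenvalues of the leading principal submatrices form a completely integrable system $\Phi_\lambda \colon \Orb \to \Delta_\lambda$, the \emph{Gelfand--Cetlin system} (\emph{GC system} for short). Its image is a convex polytope, as for a toric moment map. However, the fibers over the boundary need not be tori, and the singularities along them are in general degenerate.

A good deal is known about the individual fibers. Cho and Kim \cite{CK} proved that every fiber of $\SO(n)$-type is an isotropic submanifold and an iterated bundle of products of spheres, and they determined which fibers are Lagrangian. The $\UU(n)$-type is due to Cho--Kim--Oh \cite{CKO} and Bouloc--Miranda--Zung \cite{BMZ}. For both types, Carlson and Lane \cite{CL} wrote each fiber as a product of biquotients, computed its cohomology, and obtained a weak local description of the orbit over a face and over two adjoining faces. Choi and Kim \cite{ChK} recently described the action of the maximal torus of $\UU(n)$ on these products.

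Much less is known about the integrable system \emph{around} a fiber. The study of such neighborhoods, including their normal forms and symplectic invariants, is a problem of Zung \cite[Problem 2.9]{BMMT}; see also the introduction of \cite{CL}. Alamiddine \cite{Al} treated the Lagrangian $3$-sphere in a regular $\UU(3)$-orbit. Lane \cite{La} computed the equivariant local normal forms of the $\UU(n-1)$-action on a $\UU(n)$-orbit, as a step in a program toward normal forms for GC systems.

The purpose of this article is to give the symplectic normal form at every fiber. To a point $\bu \in \Delta_\lambda$ we attach a finite collection of words in four letters, which record the equalities among the entries of $\bu$. Each word defines a symplectic manifold with an integrable system that is homogeneous under a Liouville flow. Let $(\Mod_\bu, \Phi_\bu)$ be the product of these systems. Let $\St(\bu)$ be the \emph{open star} of $\bu$, the union of the relative interiors of the faces containing $\bu$.

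\begin{thmx}[Theorem \ref{thm_main}]\label{thmx_main}
Let $\Orb$ be any co-adjoint orbit of $\SO(n)$ or $\UU(n)$, and let $\bu$ be any point of $\Delta_\lambda$. There is an explicit real-analytic symplectomorphism
\[
\Psi_\bu \colon \Phi_\lambda^{-1}(\St(\bu)) \longrightarrow \Phi_\bu^{-1}(\St(\bu) - \bu) \subset \Mod_\bu
\quad \text{such that} \quad \Phi_\lambda = \bu + \Phi_\bu \circ \Psi_\bu .
\]
No larger open subset of $\Orb$ has an open embedding into $\Mod_\bu$ satisfying this identity.
\end{thmx}

Restricting $\Psi_\bu$ to the single fiber over $\bu$ gives back the isotropy, the iterated bundles and the product decomposition mentioned above. Since the model depends only on the words, the singularities of GC systems have no continuous symplectic invariants. In contrast with the toric case, they are not determined by the integral affine structure of the polytope, see Example \ref{exa_simplex}.

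For a Lagrangian fiber the model is a cotangent bundle, and we obtain the following strengthening of \cite[Theorem B]{CK}.

\begin{thmx}[Theorem \ref{thm_lag}]
For every Lagrangian GC fiber $F \subset \Orb$, a bounded, fiberwise convex, open neighborhood of the zero section in $T^*F$ embeds symplectically into $\Orb$, extending the inclusion of $F$, with complement of measure zero.
\end{thmx}

One may ask whether the models can be simplified further. By \cite{CL}, every GC fiber has the cohomology groups of a product of Stiefel manifolds, and in many cases it is such a product. We show that this fails in general.

\begin{thmx}[Theorem \ref{thm_stiefel}]
There are Lagrangian GC fibers, of $\SO(10)$-type and of $\UU(10)$-type, that are not homotopy equivalent to any product of real, complex and quaternionic Stiefel manifolds.
\end{thmx}

The proof of Theorem \ref{thmx_main} rests on one observation. The matrix relating the eigenvectors of a Hermitian matrix to those of its principal submatrix is of Cauchy type, and after a rescaling so is its block belonging to a cluster of eigenvalues. The rescaling stays analytic when eigenvalues collide inside a cluster, and it preserves the Liouville form. We do not address the question of which distinct collections of words give isomorphic models.

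The paper is organized as follows. Section \ref{sec_GC} fixes conventions, and Section \ref{sec_models} constructs the models. The normal form is stated in Section \ref{sec_statement}. It is proved in Section \ref{sec_proof}, assuming a splitting lemma that occupies Section \ref{sec_split}. Section \ref{sec_lag} treats Lagrangian fibers.

\section{Gelfand--Cetlin systems}\label{sec_GC}

\subsection{Co-adjoint orbits and polytopes}

Throughout, $i = \sqrt{-1}$. In the \emph{unitary case}, let $G_k = \UU(k)$, $\epsilon = 1$, and let $\mathcal{V}_k$ be the space of Hermitian $(k \times k)$ matrices. In the \emph{orthogonal case}, let $G_k = \SO(k)$, $\epsilon = 1/2$, and let $\mathcal{V}_k = i\,\mathfrak{so}(k)$ be the space of purely imaginary Hermitian matrices. The pairing $\langle A, \xi \rangle = \epsilon\, i \tr(A\xi)$ identifies $\mathcal{V}_k$ with $\mathfrak{g}_k^*$.

Each $A \in \mathcal{V}_k$ is $G_k$-conjugate to a unique matrix $D_x$ with $x =: \spec A$ in the positive Weyl chamber. In the unitary case, $D_x = \diag(x_1, \dots, x_k)$ with $x_1 \geq \dots \geq x_k$. In the orthogonal case, $D_x$ has diagonal blocks $i\left(\begin{smallmatrix} 0 & x_r \\ -x_r & 0 \end{smallmatrix}\right)$ for $1 \leq r \leq \nu = \lfloor k/2 \rfloor$, followed by a zero if $k$ is odd. The chamber is $x_1 \geq \dots \geq x_\nu \geq 0$ for odd $k$, and $x_1 \geq \dots \geq x_{\nu-1} \geq |x_\nu|$ for even $k$.

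Let $\Orb$ be the $G_n$-orbit of $D_\lambda$. We normalize the Kirillov--Kostant--Souriau form $\omega_\lambda$ so that its pull-back under $g \mapsto g D_\lambda g^{-1}$ is $d \langle D_\lambda, g^{-1}dg \rangle$. Moment maps satisfy $\iota_\xi \omega = -d\langle \mu, \xi \rangle$. (For the opposite convention, change the sign of every symplectic form below.) Let $A^{(k)}$ be the leading principal $(k \times k)$ submatrix of $A$. The GC system is
\[
\Phi_\lambda(A) = \left( \spec A^{(1)}, \dots, \spec A^{(n)} \right),
\]
where we keep the constant components. Its values are arrays $\bu = (\bu^{(1)}, \dots, \bu^{(n)})$ with top row $\bu^{(n)} = \lambda$.

Given two consecutive rows $x = \bu^{(k)}$ and $y = \bu^{(k-1)}$, their \emph{merged sequence} is
\[
(z_1, \dots, z_N) := (x_1, y_1, x_2, y_2, \dots).
\]
Here $N = 2k-1$ in the unitary case. In the orthogonal case $N = k-1$, and $z_N$ belongs to the row of even index. The \emph{interlacing inequalities} are
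\begin{equation}\label{equ_interlace}
z_r - z_{r+1} \geq 0 \quad (1 \leq r < N), \qquad \text{and} \qquad z_{N-1} + z_N \geq 0 \quad \text{(orthogonal case, } N \geq 2).
\end{equation}

\begin{theorem}[\cite{GS1}; see {\cite[Section 2]{CK}} for the orthogonal case]\label{thm_polytope}
The image $\Delta_\lambda$ of $\Phi_\lambda$ is the set of arrays with top row $\lambda$ that satisfy \eqref{equ_interlace} for all $k$. Its dimension is $\frac{1}{2}\dim \Orb$.
\end{theorem}

Thus $\St(\bu)$ consists of the points of $\Delta_\lambda$ at which every inequality \eqref{equ_interlace} that is strict at $\bu$ is still strict.

In the orthogonal case, conjugation by $\diag(s_1, \dots, s_n)$ with $s_r = \pm 1$ is a symplectomorphism between orbits. It multiplies the last entry of $\bu^{(2j)}$ by $s_1 \cdots s_{2j}$ and fixes all other entries. These signs can be chosen independently, so \emph{in the orthogonal case we assume that all entries of the base point $\bu$ are non-negative}. Other points of $\St(\bu)$ may have negative entries.

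\subsection{Symplectic cross-sections}

Let $K$ be a compact connected Lie group, $a$ a point of a positive Weyl chamber, and $L$ its stabilizer. Consider the points of the chamber that lie on no walls other than those containing $a$, and let $\mathcal{U}_a$ be the union of their $L$-orbits.

\begin{theorem}[{\cite[Section 26]{GS2}, \cite[Section 3]{LMTW}}]\label{thm_cross}
The map $K \times_L \mathcal{U}_a \to \mathfrak{k}^*$ is an open embedding. If $(M, \omega, \mu)$ is a Hamiltonian $K$-manifold, then $\mu^{-1}(\mathcal{U}_a)$ is a symplectic submanifold, and $K \times_L \mu^{-1}(\mathcal{U}_a) \to M$ is an open embedding.
\end{theorem}

\section{Links and model systems}\label{sec_models}

\subsection{Links}

The models are assembled from four kinds of pieces. They correspond to the two trapezoids and the two parallelograms in the interlacing patterns of \cite{La, CL}, or to the blocks of \cite{CKO}. That a parallelogram contributes a standard representation of a unitary group was found by Lane \cite{La}.

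\begin{definition}
Let $E$ and $E'$ be Hermitian vector spaces of dimensions $p$ and $q$. A \emph{link} from $E'$ to $E$ is a tuple $\ell = (X, Y, J, e, f)$, with $X$ and $Y$ Hermitian operators on $E$ and $E'$, $J \colon E' \to E$ linear, $e \in E$ and $f \in E'$, of one of the following types.
\begin{itemize}
\item Type $\sW$ ($p = q+1$): $\gamma := (J, e) \colon E' \oplus \C \to E$ is unitary, $Y = J^*XJ$, and $f = J^*Xe$.
\item Type $\sM$ ($q = p+1$): $\gamma := (J^*, if) \colon E \oplus \C \to E'$ is unitary, $X = JYJ^*$, and $e = -JYf$.
\item Type $\sP^\pm$ ($p = q$): $\gamma := J$ is unitary, $Y = J^*XJ \mp ff^*$, and $e = \pm Jf$.
\end{itemize}
\end{definition}

In each case one has
\begin{equation}\label{equ_rankone}
XJ - JY = ef^*,
\end{equation}
a relation familiar from bow varieties \cite{NT}. The links of a given type form a closed submanifold of the vector space of all tuples, with free coordinates $(\gamma, X)$, $(\gamma, Y)$ and $(\gamma, X, f)$ respectively. Define a one-form on it by
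\[
\theta := \begin{cases}
-i \tr (X \, d\gamma\, \gamma^{-1}) & \text{for } \sW, \\
\phantom{-}i \tr (Y \, d\gamma\, \gamma^{-1}) & \text{for } \sM, \\
-i \tr (X \, d\gamma\, \gamma^{-1}) \pm \operatorname{Im}(f^*df) & \text{for } \sP^\pm.
\end{cases}
\]
With the symplectic form $d\theta$, these manifolds are $T^*\UU(p)$, $T^*\UU(q)$ and $T^*\UU(p) \times \C^p$. The group $\UU(E) \times \UU(E')$ acts by
\[
(h, h') \cdot \ell = (hXh^*,\ h'Yh'^*,\ hJh'^*,\ he,\ h'f).
\]
It preserves $\theta$, and the value of $\theta$ on the generator of $(\xi, \xi')$ is $-i\tr(X\xi) + i \tr (Y\xi')$. Hence $(-X, Y)$ is a moment map.

The \emph{conjugate} of $\ell$ is $\kappa(\ell) := (-\overline{X}, -\overline{Y}, \overline{J}, \overline{e}, -\overline{f})$, a link between the conjugate spaces. The map $\kappa$ preserves $\theta$ and the types $\sW$ and $\sM$, and it exchanges $\sP^+$ and $\sP^-$. A link of type $\sW$ or $\sM$ from $\C^q$ to $\C^p$ is \emph{real} if $\kappa(\ell) = \ell$, that is, if $\gamma$ is real and $X, Y$ are purely imaginary. It is \emph{oriented} if moreover $\det \gamma = 1$. The \emph{flip} $(e,f) \mapsto (-e,-f)$ exchanges oriented and non-oriented real links. It preserves $X$, $Y$ and $\theta$, and it commutes with the group action.

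We put $\vartheta := \theta$ on manifolds of complex links and $\vartheta := \theta/2$ on manifolds of real links. With the form $d\vartheta$, the oriented real links of a given type form $T^*\SO(\max(p,q))$.

\subsection{Generic links}

Let $x$ and $y$ be the decreasing lists of eigenvalues of $X$ and $Y$. By the min-max principle they interlace. The alternating sequence begins and ends with entries of $x$ for $\sW$, and with entries of $y$ for $\sM$. It runs from $x_1$ to $y_p$ for $\sP^+$, and from $y_1$ to $x_p$ for $\sP^-$. We call the link \emph{generic} if the interlacing is strict. For strictly interlacing lists, set
\begin{equation}\label{equ_cauchy}
R(t) = \frac{\prod_s (t - y_s)}{\prod_r (t - x_r)}, \qquad
\alpha_r = \left| \operatorname{Res}_{x_r} R \right|^{1/2}, \qquad
\beta_s = \left| \operatorname{Res}_{y_s} \tfrac{1}{R} \right|^{1/2}, \qquad
C_{rs} = \frac{\alpha_r \beta_s}{x_r - y_s}.
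\end{equation}
In the next lemma, $x$ and $y$ also denote the corresponding diagonal matrices. Its first assertion is a form of the classical solution of the inverse problem for interlacing spectra.

\begin{lemma}\label{lemma_cauchy}
Fix a type, and lists $x, y$ that interlace strictly according to that type. The links with these eigenvalues are exactly the tuples
\[
(UxU^*,\ VyV^*,\ UCV^*,\ U\alpha,\ V\beta)
\]
with $U \colon \C^p \to E$ and $V \colon \C^q \to E'$ unitary, and $U, V$ are determined by the link. In the coordinates $(U, V, x, y)$ on the set of generic links,
\begin{equation}\label{equ_theta}
\theta = -i \tr (x\, U^{-1}dU) + i \tr (y\, V^{-1}dV).
\end{equation}
\end{lemma}

\begin{proof}
For type $\sW$, Cramer's rule and the Schur complement formula give
\[
R(t) = e^*(t - X)^{-1}e, \qquad 1/R(t) = t - e^*Xe - f^*(t-Y)^{-1}f.
\]
For type $\sM$ the same holds with $(X, e, R)$ and $(Y, f, 1/R)$ exchanged. For type $\sP^\pm$, the determinant formula for a rank one perturbation gives
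\[
R(t) = 1 \pm e^*(t - X)^{-1}e, \qquad 1/R(t) = 1 \mp f^*(t-Y)^{-1}f.
\]
Taking residues, we see that the components of $e$ and $f$ along the eigenlines of $X$ and $Y$ have lengths $\alpha_r > 0$ and $\beta_s > 0$. So there are unique unitary eigenbases $U, V$ with $e = U\alpha$ and $f = V\beta$, and \eqref{equ_rankone} forces $J = UCV^*$.

By equivariance, all pairs $(U,V)$ occur as soon as one link with eigenvalues $x, y$ exists. By interlacing, the residues of $1/R$ are negative for $\sW$ and $\sP^+$, and positive for $\sP^-$. The partial fraction expansion of $1/R$ therefore shows that
\[
X = \begin{pmatrix} y & \beta \\ \beta^T & \tr x - \tr y \end{pmatrix} \quad (\text{for } \sW), \qquad X = y \pm \beta\beta^T \quad (\text{for } \sP^\pm)
\]
has eigenvalues $x$. Taking $\gamma = 1$, $Y = y$ and $f = \beta$ gives the required link. Type $\sM$ is symmetric to $\sW$.

For \eqref{equ_theta}, note that $\tr(x\, dO\, O^{-1}) = 0$ for any family $O$ of real orthogonal matrices, since $dO\,O^{-1}$ has zero diagonal. For type $\sW$ we have $\gamma = UO\diag(V^{-1}, 1)$, where $O = (C, \alpha)$ is real orthogonal and $C^TxC = y$. This gives \eqref{equ_theta}, and type $\sM$ is symmetric. For type $\sP^\pm$, the matrix $C$ is real orthogonal and $C^TxC = y \pm \beta\beta^T$. Thus $-i\tr(X\,d\gamma\,\gamma^{-1})$ equals the right-hand side of \eqref{equ_theta} plus the term $\pm i\beta^TV^{-1}dV\beta$. That term cancels against $\pm\operatorname{Im}(f^*df) = \mp i \beta^TV^{-1}dV\beta$.
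\end{proof}

\subsection{Model systems}

A \emph{word} is a sequence $\sigma = (\sigma_1, \dots, \sigma_n)$ of letters $\sW, \sM, \sP^\pm$. Its \emph{widths} are given by $w_0 = 0$ and $w_k - w_{k-1} = 1, -1, 0$ for $\sigma_k = \sW, \sM, \sP^\pm$ respectively, and they are required to be non-negative. A word is declared to be either \emph{complex} or \emph{real}, and a real word uses only $\sW$ and $\sM$.

For a complex word, let $\Lk_k$ be the manifold of links of type $\sigma_k$ from $\C^{w_{k-1}}$ to $\C^{w_k}$, and put $H_k = \UU(w_k)$ and $\K = \C$. For a real word, take oriented real links, $H_k = \SO(w_k)$ and $\K = \R$. The group $H_\sigma = \prod_{k=1}^n H_k$ acts on $\prod_k \Lk_k$, and the zero level of its moment map is
\[
Z_\sigma := \left\{ (\ell_1, \dots, \ell_n) \mid X(\ell_k) = Y(\ell_{k+1}) \text{ for } k < n, \ X(\ell_n) = 0 \right\}.
\]

\begin{definition}
The \emph{model system} of $\sigma$ is $\Mod_\sigma := Z_\sigma / H_\sigma$ with the map $\Phi_\sigma := (\spec X(\ell_k))_{1 \leq k \leq n}$. For a real word, $\spec$ is taken in the orthogonal sense. We write $F_\sigma := \Phi_\sigma^{-1}(0)$.
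\end{definition}

For $t \geq 0$, let $\delta_t$ act on a link by fixing $\gamma$, multiplying $X$ and $Y$ by $t$, and, for type $\sP^\pm$, multiplying $e$ and $f$ by $\sqrt{t}$. Then $\delta_t^*\vartheta = t\vartheta$. The map $\delta_t$ descends to $\Mod_\sigma$, and
\begin{equation}\label{equ_homog}
\Phi_\sigma \circ \delta_t = t\, \Phi_\sigma.
\end{equation}

\begin{lemma}\label{lemma_model}
Let $\sigma$ be a word, and let $\rho$ be the sum of the widths $w_k$ over all $k$ with $\sigma_k = \sP^\pm$.
\begin{enumerate}
\item $\Mod_\sigma$ is a symplectic manifold, $F_\sigma$ is a compact isotropic submanifold, and $\dim \Mod_\sigma = 2 \dim F_\sigma + 2\rho$.
\item If $\rho = 0$, then $\Mod_\sigma = T^*F_\sigma$ with its canonical symplectic form.
\item There is a tower $F_\sigma = F_n \to \dots \to F_0 = \{\mathrm{point}\}$, with $\K$-vector bundles $\mathcal{E}_k \to F_k$ of rank $w_k$, as follows. If $\sigma_k = \sW$ or $\sP^\pm$, then $F_k = F_{k-1}$, and $\mathcal{E}_k$ is $\mathcal{E}_{k-1} \oplus \K$ or $\mathcal{E}_{k-1}$ respectively. If $\sigma_k = \sM$, then $F_k$ is the unit sphere bundle of $\mathcal{E}_{k-1}$ (with $\Sph^0$ replaced by a point), and $\mathcal{E}_k$ is the orthogonal complement of the tautological vector.
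\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_k$ be the group in which the coordinate $\gamma$ of $\Lk_k$ lies, and let $Q = \prod_k Q_k$. Then $\prod_k \Lk_k = T^*Q \times \C^\rho$. The group $H_k$ acts freely on $Q_k$. So if $(h_k) \in H_\sigma$ fixes a point of $Q$, then $h_k = 1$ for all $k$ by induction. Thus $\Mod_\sigma$ is a symplectic quotient by a free action. The equation $\Phi_\sigma = 0$ means that all $X$ and $Y$ vanish, which forces $f = 0$ in the links of type $\sP^\pm$. Hence $F_\sigma = Q/H_\sigma$. As $\vartheta$ vanishes on $Q$, we get (1). Statement (2) is the identity $T^*Q /\!/ H_\sigma = T^*(Q/H_\sigma)$.

For (3), let $F_k = (Q_1 \times \dots \times Q_k)/(H_1 \times \dots \times H_k)$. Omitting the quotient by $H_k$ gives a principal $H_k$-bundle over $F_k$, and we let $\mathcal{E}_k$ be the associated vector bundle. The map $F_k \to F_{k-1}$ is the associated bundle with fiber $Q_k/H_k$. This fiber is a point for $\sW$ and $\sP^\pm$. For $\sM$, the last column of $\gamma$ identifies it with the stated sphere. In each case $\gamma$ gives the stated isomorphism for $\mathcal{E}_k$.
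\end{proof}

\section{The normal form of Gelfand--Cetlin systems}\label{sec_statement}

Fix $\bu \in \Delta_\lambda$. Let $c$ be a value taken by some entry of $\bu$, with $c > 0$ in the orthogonal case. We define a complex word $\sigma(c)$ as follows. In the merged sequence of $x = \bu^{(k)}$ and $y = \bu^{(k-1)}$, the entries equal to $c$ are consecutive, and we call them the \emph{run} of $c$. The $k$-th letter of $\sigma(c)$ is
\[
\sW, \quad \sM, \quad \sP^+, \quad \sP^-
\]
according as the first and last entries of the run belong to $(x,x)$, $(y,y)$, $(x,y)$, $(y,x)$. An empty run gets the letter $\sP^+$, whose manifold of links is then a point. The width $w_k$ is the multiplicity of $c$ as an eigenvalue of $D_{\bu^{(k)}}$.

In the orthogonal case, we also let $\sigma(0)$ be the real word with widths $w_k = \dim \ker D_{\bu^{(k)}}$. These change by $\pm 1$ at each step, by interlacing and parity.

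Let $\mathcal{C}$ be the set of $c$ for which $\sigma(c)$ has been defined, and put
\[
\Mod_\bu := \prod_{c \in \mathcal{C}} \Mod_{\sigma(c)}.
\]
The components of $\Phi_{\sigma(c)}$ correspond, row by row and in order, to the entries of $\bu$ equal to $c$. Together they define a map $\Phi_\bu$ from $\Mod_\bu$ to the space of arrays with top row zero.

The inequalities \eqref{equ_interlace} that are equalities at $\bu$ are precisely the interlacing inequalities of the individual links. So $\bu + \Phi_\bu$ satisfies them automatically. It follows that $\Phi_\bu^{-1}(\St(\bu) - \bu)$ is defined by strict inequalities alone, and is open in $\Mod_\bu$.

\begin{theorem}\label{thm_main}
Let $\Orb$ be a co-adjoint orbit of $\SO(n)$ or $\UU(n)$, and let $\bu \in \Delta_\lambda$.
\begin{enumerate}
\item There is a real-analytic symplectomorphism $\Psi_\bu \colon \Phi_\lambda^{-1}(\St(\bu)) \to \Phi_\bu^{-1}(\St(\bu) - \bu)$ with $\Phi_\lambda = \bu + \Phi_\bu \circ \Psi_\bu$.
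\item The image of $\Phi_\bu$ is the tangent cone of $\Delta_\lambda$ at $\bu$.
\item If an open set $\mathcal{W} \subset \Orb$ has an open embedding $\Psi \colon \mathcal{W} \to \Mod_\bu$ with $\Phi_\lambda = \bu + \Phi_\bu \circ \Psi$, then $\mathcal{W} \subset \Phi_\lambda^{-1}(\St(\bu))$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec_proof} and \ref{sec_split}, where $\Psi_\bu$ is given by the formulas \eqref{equ_gamma} and \eqref{equ_split}. By Lemma \ref{lemma_model}, the theorem contains the statement that $\Phi_\lambda^{-1}(\bu) \cong \prod_c F_{\sigma(c)}$ is an isotropic iterated sphere bundle.

\begin{example}\label{exa_basic}
We omit the letters of empty runs. The complex word $\sW$ gives a point, and $\sW\sM$ gives the regular model $T^*\Sph^1$. The word $\sW\sP^\pm$ gives the elliptic model $\C$ with the function $\mp|f|^2$. The word $\sW^k\sM^k$ gives $T^*\UU(k)$ if it is complex and $T^*\SO(k)$ if it is real. For $k \geq 2$, the word $\sW^k\sM$ gives $T^*\Sph^{2k-1}$ and $T^*\Sph^{k-1}$ respectively. The complex word $\sW^2\sM$ is the singularity studied in \cite{Al}.
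\end{example}

\begin{example}\label{exa_simplex}
Take $\SO(5)$ and $\lambda = (3,0)$, the running example of \cite{CK}. Write $v_k$ for the first entry of the $k$-th row. Then $\Delta_\lambda$ is the simplex $3 \geq v_4 \geq v_3 \geq |v_2|$. At the vertex $(v_4, v_3, v_2) = (0,0,0)$ we have $\sigma(0) = \sW^4\sM$ and $\sigma(3) = \sW$, so the model is $T^*\Sph^3$. At the vertex $(3,0,0)$ we have $\sigma(0) = \sW^3\sM\sW$ and $\sigma(3) = \sW\sP^+$, so the model is $T^*\Sph^2 \times \C$. The integral affine involution $v_4 \mapsto 3 + v_3 - v_4$ preserves the simplex and exchanges these two vertices. Hence the tangent cone with its lattice does not determine the singularity.
\end{example}

\section{Symplectic structure near Gelfand--Cetlin fibers}\label{sec_proof}

In this section, we reduce Theorem \ref{thm_main} to a statement about two consecutive rows.

\subsection{Cross-sections at stages}\label{ssec_stage}

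Fix $1 \leq k \leq n$, and put $a = \bu^{(k)}$ and $b = \bu^{(k-1)}$. Let $E_c \subset \C^k$ and $E'_c \subset \C^{k-1}$ be the $c$-eigenspaces of $D_a$ and $D_b$. We fix orthonormal bases of the eigenspaces of each row once and for all. In the orthogonal case we have $\overline{E_c} = E_{-c}$, and for $E_0$ we take the standard basis vectors that span it. The stabilizer of $D_a$ in $G_k$ is
\[
L_k = \prod_{c} \UU(E_c) \quad \text{(unitary case)}, \qquad L_k = \SO(\dim E_0) \times \prod_{c > 0} \UU(E_c) \quad \text{(orthogonal case)}.
\]
In particular, $H := \prod_k L_k$ equals $\prod_{c \in \mathcal{C}} H_{\sigma(c)}$.

Let $\Omega_k$ be the convex set of pairs of rows $(x,y)$ that satisfy \eqref{equ_interlace}, strictly wherever $(a,b)$ does. We compare two manifolds lying over $\Omega_k$.
\begin{itemize}
\item $S_k$ is the set of links of type $\sW$ from $\C^{k-1}$ to $\C^k$, real and oriented in the orthogonal case, such that $X \in L_k \cdot D_x$ and $Y \in L_{k-1} \cdot D_y$ for some $(x,y) \in \Omega_k$.
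\item $T_k$ is the set of tuples $(\ell_c)_{c \in \mathcal{C}}$ whose spectra, placed at the positions of the entries $c$ of $(a,b)$, form a point of $\Omega_k$. Here $\ell_c$ is a link of type $\sigma(c)_k$ from $E_c'$ to $E_c$, real and oriented if $\sigma(c)$ is real.
\end{itemize}
The set $T_k$ is open in a product of manifolds of links. Every positive root of $G_k$ or $G_{k-1}$ is a non-negative combination of the linear forms in \eqref{equ_interlace}. So it is positive on $\Omega_k$ if it is positive at $(a,b)$. Therefore $S_k$ is an open subset of the cross-section $\{X \in \mathcal{U}_a,\ Y \in \mathcal{U}_b\}$ for the action of $G_k \times G_{k-1}$ on $T^*G_k$. By Theorem \ref{thm_cross}, it is symplectic.

\begin{lemma}\label{lemma_split}
There is an $(L_k \times L_{k-1})$-equivariant real-analytic diffeomorphism $\psi_k \colon S_k \to T_k$, $\ell \mapsto (\ell_c)_{c}$, such that
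\[
X(\ell_c) = X(\ell)|_{E_c}, \qquad Y(\ell_c) = Y(\ell)|_{E'_c}, \qquad \psi_k^*\Big( \sum_{c \in \mathcal{C}} \vartheta(\ell_c) \Big) = \vartheta(\ell).
\]
\end{lemma}

The proof of Lemma \ref{lemma_split} is postponed to Section \ref{sec_split}.

\subsection{Assembling the stages}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\mathcal{P}$ be the set of $(g_1, \dots, g_n) \in \prod_k G_k$ such that
\[
A := g_n D_\lambda g_n^{-1} \in \Phi_\lambda^{-1}(\St(\bu)) \qquad \text{and} \qquad X_k := g_k^{-1}A^{(k)}g_k \in \mathcal{U}_{\bu^{(k)}} \ \text{ for all } k.
\]
By Theorem \ref{thm_cross}, $\mathcal{P}$ is a principal $H$-bundle over $\Phi_\lambda^{-1}(\St(\bu))$, for the action $g_k \mapsto g_kh_k^{-1}$. Let $\ell_k$ be the link of type $\sW$ with coordinates $(\gamma_k, X_k)$, where
\begin{equation}\label{equ_gamma}
\gamma_k := g_k^{-1}\diag(g_{k-1}, 1).
\end{equation}
Then $Y(\ell_k) = X_{k-1}$ and $\ell_k \in S_k$. Conversely, suppose that links $\ell_k \in S_k$ satisfy $X(\ell_k) = Y(\ell_{k+1})$ and $X(\ell_n) = D_\lambda$. Then \eqref{equ_gamma} determines $g_1, \dots, g_n$ recursively, and descending induction on $k$ gives $A^{(k)} = g_kX(\ell_k)g_k^{-1}$. So we have an $H$-equivariant embedding of $\mathcal{P}$ into $\prod_k S_k$, with image
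\begin{equation}\label{equ_chain}
\left\{ (\ell_k) \in \textstyle\prod_k S_k \mid X(\ell_k) = Y(\ell_{k+1}) \text{ for } k<n, \ X(\ell_n) = D_\lambda \right\}.
\end{equation}
Differentiating \eqref{equ_gamma} gives
\[
\vartheta(\ell_k) = -\langle X_k, d\gamma_k\, \gamma_k^{-1} \rangle = \langle X_k, g_k^{-1}dg_k \rangle - \langle X_{k-1}, g_{k-1}^{-1}dg_{k-1} \rangle .
\]
Summing over $k$, we obtain
\begin{equation}\label{equ_telescope}
\sum_{k} \vartheta(\ell_k) = \langle X_n, g_n^{-1}dg_n \rangle.
\end{equation}
Since $X_n = D_\lambda$, the pull-back of $\omega_\lambda$ to $\mathcal{P}$ is $\sum_k d\vartheta(\ell_k)$.

Now apply $\psi_k$ to each $\ell_k$, and replace $(X,Y)$ by $(X - c, Y - c)$ in each resulting link $\ell_{k,c}$. This translation is equivariant and takes links to links of the same type. It changes $\theta$ by a constant multiple of the closed form $\tr(d\gamma\,\gamma^{-1})$. The operators $X(\ell_k)$ and $Y(\ell_k)$ are determined by their blocks with $c \in \mathcal{C}$, so the equations in \eqref{equ_chain} become the equations defining the sets $Z_{\sigma(c)}$.

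By Lemma \ref{lemma_split}, we get an $H$-equivariant diffeomorphism from $\mathcal{P}$ onto the part of $\prod_c Z_{\sigma(c)}$ on which $\bu + \Phi_\bu$ lies in $\St(\bu)$. It matches the two-forms, and it carries $\Phi_\lambda$ to $\bu + \Phi_\bu$. All maps involved are real-analytic. Dividing by $H$ proves (1).

The image of $\Phi_\bu$ lies in the tangent cone, as noted before the theorem. It contains $\St(\bu) - \bu$ by (1), and it is a cone by \eqref{equ_homog}. This proves (2).

For (3), suppose that $A \in \mathcal{W}$ and $\Phi_\lambda(A) \notin \St(\bu)$. Then one of the linear forms $\phi$ in \eqref{equ_interlace} has $\phi(\bu) > 0$ and $\phi(\Phi_\lambda(A)) = 0$. For $t > 1$ close to $1$, we have $\delta_t\Psi(A) = \Psi(A_t)$ for some $A_t \in \mathcal{W}$. By \eqref{equ_homog}, $\phi(\Phi_\lambda(A_t)) = (1-t)\phi(\bu) < 0$, which contradicts Theorem \ref{thm_polytope}.
\end{proof}

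The same argument applies to an arbitrary Hamiltonian $G_n$-manifold $(M, \omega, \mu)$, and in particular to the multiplicity free manifolds considered in \cite[Section 5.3]{CK}. Let $\Phi_M = (\spec \mu^{(k)})_k$, let $\bu$ be one of its values, and put $\lambda = \bu^{(n)}$ and $\Sigma = \mu^{-1}(\mathcal{U}_\lambda)$. Let $\Omega$ be the set of arrays, with arbitrary top row, whose consecutive rows lie in the sets $\Omega_k$. Let $\Lk$ be the product of all the manifolds of links of all the words $\sigma(c)$.

\begin{proposition}
Let $H$ act on $\Sigma$ through $L_n$, with moment map $\mu - D_\lambda$. Define $\Phi_\bu$ on $(\Sigma \times \Lk) /\!/ H$ by the spectra of the operators $X$, as before. Then $\Phi_M^{-1}(\Omega)$ is symplectomorphic to $\Phi_\bu^{-1}(\Omega - \bu)$ by a map carrying $\Phi_M$ to $\bu + \Phi_\bu$.
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ consist of the tuples $(s, g_1, \dots, g_n)$ with $s \in \Sigma$, $g_ns \in \Phi_M^{-1}(\Omega)$ and $X_k \in \mathcal{U}_{\bu^{(k)}}$, where now $A = \mu(g_ns)$. The last equation in \eqref{equ_chain} becomes $X(\ell_n) = \mu(s)$. By the moment map equation, the pull-back of $\omega$ under $(g_n, s) \mapsto g_ns$ is $\omega|_\Sigma + d\langle \mu(s), g_n^{-1}dg_n \rangle$. This equals $\omega|_\Sigma + \sum_k d\vartheta(\ell_k)$ by \eqref{equ_telescope}. The rest of the proof of Theorem \ref{thm_main}(1) is unchanged.
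\end{proof}

\section{Splitting of links at stages}\label{sec_split}

In this section, we prove Lemma \ref{lemma_split}. We keep the notation of Section \ref{ssec_stage} and drop the index $k$ from $S$, $T$ and $\Omega$. In the orthogonal case with $k=1$, both $S$ and $T$ are points, so we exclude that case.

Let $\widetilde{S} = S$ in the unitary case. In the orthogonal case, let $\widetilde{S}$ be the disjoint union of $S$ and its flip. These sets are non-empty, because $\Phi_\lambda^{-1}(\bu)$ is non-empty and \eqref{equ_gamma} produces elements of $S$.

Generic links are dense in $\widetilde{S}$. Indeed, the non-generic links in $T^*G_k$ form the zero set of the resultant of the characteristic polynomials of $X$ and $Y$. This analytic function is not identically zero, by Theorem \ref{thm_polytope}. So the generic links form a dense $(G_k \times G_{k-1})$-invariant set, and by Theorem \ref{thm_cross} they are dense in the cross-section.

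\subsection{The splitting formula}

Let $c$ and $d$ range over all eigenvalues of $D_a$ and $D_b$, including the negative ones in the orthogonal case. For $\ell \in \widetilde{S}$, the operators $X$ and $Y$ preserve the spaces $E_c$ and $E'_c$. Denote their blocks by $X_c$ and $Y_c$, and the orthogonal projections by $\pi_c$ and $\pi_c'$. Put
\[
R_c(t) := \prod_{d \neq c} \frac{\det(t - Y_d)}{\det(t - X_d)}.
\]
If $\ell$ is generic, then $R_c(X_c)$ and $R_c(Y_c)$ are invertible Hermitian operators. We define $\ell_c = (X_c, Y_c, J_c, e_c, f_c)$ by
\begin{equation}\label{equ_split}
\begin{gathered}
J_c := |R_c(X_c)|^{-1/2}\; \pi_c J|_{E_c'} \; |R_c(Y_c)|^{1/2}, \\
e_c := |R_c(X_c)|^{-1/2}\, \pi_c e, \qquad f_c := |R_c(Y_c)|^{1/2}\, \pi'_c f .
\end{gathered}
\end{equation}

We call the stage \emph{exceptional} if we are in the orthogonal case and $z_N > 0$ at $(a,b)$. The eigenvalues $z_N$, $0$ and $-z_N$ then belong to three different blocks, and yet they can collide over $\Omega$. At an exceptional stage we have $\dim E_0 + \dim E_0' = 1$, so the oriented real links from $E_0'$ to $E_0$ form a single point.

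\begin{lemma}\label{lemma_extend}
The map $\ell \mapsto \ell_c$ extends real-analytically to $\widetilde{S}$, except possibly for $c = 0$ at an exceptional stage.
\end{lemma}

\begin{proof}
The maps $B \mapsto |B|^{\pm 1/2}$ are real-analytic on invertible Hermitian operators. So it suffices to extend $R_c(X_c)$ and $R_c(Y_c)$ analytically as invertible operators. This is clear when the eigenvalues of the block in question stay distinct from those of all $X_d$ and $Y_d$ with $d \neq c$. In the unitary case they do, by the definition of $\Omega$.

In the orthogonal case, the eigenvalues of $X$ and $Y$ together are $\pm z_1, \dots, \pm z_N$ and one zero, which belongs to the matrix of odd size. The forms $z_r \pm z_s$ $(r < s)$ and $z_r$ $(r < N)$ are non-negative combinations of the forms in \eqref{equ_interlace}. So each of them is positive on $\Omega$ if it is non-zero at $(a,b)$. Hence the only eigenvalues with different labels $c$ that can meet are $z_N$, $0$ and $-z_N$ at an exceptional stage.

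At such a stage, let $c > 0$ be the value of $z_N$ at $(a,b)$. Let $Z$ be whichever of $X_c$, $Y_c$ is a block of the matrix of even size. It remains to extend $R_c(Z)$, since the case of $-c$ follows by conjugation. The block $-c$ of the even matrix is $-\overline{Z}$, with characteristic polynomial $\det(t + Z)$. The block $0$ of the odd matrix has characteristic polynomial $t$. So the only troublesome factor of $R_c(t)$ is $(\det(t+Z)/t)^{\pm 1}$. Consider
\[
h(t) := \frac{\det(Z + t) - \det(Z - t)}{t}.
\]
This is a polynomial in $t$ whose coefficients are polynomials in $Z$. By the Cayley--Hamilton theorem, the rational function $\det(t+Z)/t$ takes the value $h(Z)$ at $t = Z$ whenever $Z$ is invertible. If $z_r$ $(r \in I)$ are the eigenvalues of $Z$, those of $h(Z)$ are
\[
2\prod_{s \in I \setminus \{r\}} (z_r + z_s), \qquad r \in I.
\]
They are positive throughout $\Omega$, so $h(Z)$ is invertible on all of $\widetilde{S}$.
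\end{proof}

\subsection{The formula on generic links}

Fix $(x,y) \in \Omega$ such that the $2k-1$ eigenvalues of $D_x$ and $D_y$ are distinct. Let $x_c$ and $y_c$ be the lists of eigenvalues of $D_x|_{E_c}$ and $D_y|_{E'_c}$. For $c \in \mathcal{C}$ they interlace strictly according to the letter $\sigma(c)_k$. For a complex word this is the definition of the letter. For the real word, $x_0$ and $y_0$ make up a central segment of the alternating sequence
\[
z_1 > \dots > z_{N-1} > |z_N| > 0 > -|z_N| > -z_{N-1} > \dots > -z_1 .
\]
In the orthogonal case, the lists for $-c < 0$ interlace according to the conjugate of the type for $c$.

Let $\mathcal{B}$ be the set of all \emph{complex} links of type $\sW$ from $\C^{k-1}$ to $\C^k$ for which $X$ and $Y$ are block diagonal, with block eigenvalues $x_c$ and $y_c$. The formula \eqref{equ_split} makes sense on $\mathcal{B}$.

\begin{lemma}\label{lemma_generic}
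The map $\ell \mapsto (\ell_c)_c$ is a bijection from $\mathcal{B}$ onto the set of tuples of links of the above types with eigenvalues $(x_c, y_c)$. As $\ell$ and $(x,y)$ vary, we have $\theta(\ell) = \sum_c \theta(\ell_c)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma_cauchy}, and group the eigenvectors by blocks. Then $\mathcal{B}$ is parametrized by collections $(U_c, V_c)_c$ of unitary bases of the spaces $E_c$ and $E_c'$. Let $\alpha^c$, $\beta^c$ and $C^c$ be the quantities \eqref{equ_cauchy} for $(x_c, y_c)$. The function $R$ of $\ell$ is the product of $R_c$ and the function $R$ of $(x_c, y_c)$. Hence, for eigenvalues $x_r$ and $y_s$ of the block $c$,
\[
\alpha_r^c = |R_c(x_r)|^{-1/2}\alpha_r, \qquad \beta_s^c = |R_c(y_s)|^{1/2}\beta_s, \qquad C^c_{rs} = |R_c(x_r)|^{-1/2}\, C_{rs}\, |R_c(y_s)|^{1/2}.
\]
Comparing with \eqref{equ_split}, we see that $\ell_c$ is exactly the link with coordinates $(U_c, V_c, x_c, y_c)$. This proves the bijection. The identity of one-forms follows because \eqref{equ_theta} is a sum over eigenvectors.
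\end{proof}

In the orthogonal case, $\kappa$ preserves $\mathcal{B}$, and \eqref{equ_split} gives $(\kappa\ell)_{-c} = \kappa(\ell_c)$. So Lemma \ref{lemma_generic} restricts to a bijection
\begin{equation}\label{equ_real}
\{\text{real links in } \mathcal{B}\} \longrightarrow \{ (\ell_c)_{c \geq 0} \text{ with eigenvalues } (x_c, y_c) \text{ and with } \ell_0 \text{ real} \},
\end{equation}
under which $\frac{1}{2}\theta(\ell) = \frac{1}{2}\theta(\ell_0) + \sum_{c > 0}\theta(\ell_c)$. In both cases we therefore have
\begin{equation}\label{equ_forms}
\vartheta(\ell) = \sum_{c \in \mathcal{C}} \vartheta(\ell_c) \qquad \text{on the generic part of } \widetilde{S}.
\end{equation}

In the unitary case $\mathcal{B} \subset \widetilde{S}$. In the orthogonal case every real link in $\mathcal{B}$ lies in $\widetilde{S}$. Indeed, its pair $(X,Y)$ is $(L_k \times L_{k-1})$-conjugate to $(D_x, D_y)$, except that the sign of $z_N$ may be reversed when $z_N$ vanishes at $(a,b)$. In that situation $\Omega$ is invariant under the reversal.

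\subsection{Extension across the non-generic links}

\begin{proof}[Proof of Lemma \ref{lemma_split}]
The manifolds of links are closed and the generic links are dense in $\widetilde{S}$. So the extensions in Lemma \ref{lemma_extend} take values in links of the correct types. Define
\[
\widetilde{\psi} \colon \widetilde{S} \to T, \qquad \ell \mapsto (\ell_c)_{c \in \mathcal{C}},
\]
where in the orthogonal case $\ell_0$ is replaced by its flip if it is not oriented. Being oriented is a locally constant condition. At an exceptional stage the component $c = 0$ is a map to a point, so it needs no extension. Thus $\widetilde{\psi}$ is real-analytic. By \eqref{equ_split} it is equivariant and has the stated effect on $X$ and $Y$. By \eqref{equ_forms} and density, it preserves the one-forms.

Since $d\vartheta$ is non-degenerate on $\widetilde{S}$, the map $\widetilde{\psi}$ is an immersion. The dimension of a manifold of links is the sum of the dimensions and the ranks of the two groups acting on it. Together with Theorem \ref{thm_cross}, this gives
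\[
\dim \widetilde{S} = \dim L_k + \dim L_{k-1} + N = \dim T.
\]
So $\widetilde{\psi}$ is a local diffeomorphism. It commutes with the maps to $\Omega$ given by the spectra, and $\widetilde{S} \to \Omega$ is proper. Hence $\widetilde{\psi}$ is proper.

The manifold $T$ is connected. To see this, subtract $c$ from the operators of each $\ell_c$, apply $\delta_t$ with $0 \leq t \leq 1$, and add $c$ back. The spectra move along a segment toward $(a,b)$, which stays in the convex set $\Omega$. This deforms $T$ into a product of unitary and special orthogonal groups.

It follows that $\widetilde{\psi}$ is a finite covering of $T$. We compute its degree over the image of a generic link. In the unitary case the degree is one by Lemma \ref{lemma_generic}, and we are done. In the orthogonal case the degree is two by \eqref{equ_real}, the two preimages corresponding to $\ell_0$ and its flip. But $\widetilde{S}$ is the disjoint union of $S$ and its flip. Each of these is non-empty, open and closed, and therefore covers $T$. So each has degree one, and $\psi_k := \widetilde{\psi}|_S$ is a diffeomorphism.
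\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Neighborhoods and topology of Lagrangian fibers}\label{sec_lag}

\subsection{Weinstein neighborhoods of full volume}

A familiar example of a Weinstein neighborhood of full volume is the complement of a hyperplane section in a quadric, which is a disc cotangent bundle of a sphere (see \cite{Bi}). The next theorem gives such a neighborhood for every Lagrangian GC fiber. Its first assertion recovers the classifications in \cite{CK, CKO}.

\begin{theorem}\label{thm_lag}
The fiber $F = \Phi_\lambda^{-1}(\bu)$ is Lagrangian if and only if every non-empty run (of a non-zero value, in the orthogonal case) has odd length. In that case $\Mod_\bu = T^*F$. The set $\mathcal{D} = \Phi_\bu^{-1}(\St(\bu) - \bu)$ is a bounded, fiberwise convex, open neighborhood of the zero section, and the image of $\Psi_\bu^{-1} \colon \mathcal{D} \to \Orb$ has complement of measure zero.
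\end{theorem}

\begin{proof}
The non-empty runs of even length correspond to the letters $\sP^\pm$ of positive width. So the first two assertions follow from Theorem \ref{thm_main} and Lemma \ref{lemma_model}.

Fix the coordinates $\gamma$ of all the links. The cotangent space at the corresponding point of $F$ is the vector space of operators $X$ and $Y$ satisfying the linear equations of the links and of the sets $Z_{\sigma(c)}$. The spectra of these operators are bounded on $\mathcal{D}$, so $\mathcal{D}$ is bounded.

The set $\mathcal{D}$ is defined by the positivity, at $\bu + \Phi_\bu$, of those forms in \eqref{equ_interlace} that are positive at $\bu$. We check that each of them is concave on a cotangent space. Recall that the least eigenvalue of a Hermitian operator is concave and the greatest is convex. For a form $z_r - z_{r+1}$, the entry $z_r$ ends a run and $z_{r+1}$ begins one. Up to constants, $z_r$ is therefore the least eigenvalue of a block and $z_{r+1}$ is the greatest eigenvalue of a block. For the form $z_{N-1} + z_N$, both entries end their rows, so up to constants both are least eigenvalues. There is one exception to these descriptions. In the orthogonal case with $z_{N-1} > z_N = 0$ at $\bu$, the entry $z_N$ is the linear coordinate on a block $i\,\mathfrak{so}(2)$. Concavity holds in that case as well.

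Finally, let $\dim \Orb = 2d$. The complement of the image lies over the boundary of $\Delta_\lambda$, which has dimension less than $d$. The map $\Phi_\lambda$ is semi-algebraic, and its fibers have dimension at most $d$ because they are isotropic. So the complement is a semi-algebraic set of dimension less than $2d$.
\end{proof}

\subsection{Fibers that are not products of Stiefel manifolds}

For $\K = \R$ or $\C$, let
\[
B_\K := \left\{ (v_0, v_1, v_2) \in (\K^6)^3 \;\middle|\; |v_0| = |v_1| = |v_2| = 1,\ v_1 \perp v_0,\ v_2 \perp v_0 \right\}.
\]
Projection to $v_0$ makes $B_\K$ an $(\Sph^q \times \Sph^q)$-bundle over $\Sph^m$, where $(m,q) = (5,4)$ for $\R$ and $(m,q) = (11,9)$ for $\C$. The last step of the next proof is a classical argument on tangent bundles of spheres, cf.\ \cite{MS}.

\begin{lemma}\label{lemma_indec}
The manifold $B = B_\K$ is not homotopy equivalent to a product of two non-contractible spaces.
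\end{lemma}

\begin{proof}
Let $\mathcal{E} \to \Sph^m$ be the vector bundle with fiber $v_0^\perp$. It has a unit section $s$, given by a complex structure on $\R^6$ or a quaternionic structure on $\C^6$. By the Gysin sequence, $H^*(B;\Z)$ is free with Poincar\'e polynomial $(1+t^m)(1+t^q)^2$, and it surjects onto the cohomology of the fiber $\Sph^q \times \Sph^q$. Also, $B$ is simply connected.

Suppose that $B \simeq B_1 \times B_2$ with neither factor contractible. The total Betti number is $8$, so one factor, say $B_1$, has total Betti number $2$. Thus $B_1 \simeq \Sph^j$ for some $j$ with $H^j(B) \neq 0$. Since $e^{\pi i/j}$ is a root of the Poincar\'e polynomial of $B$, the number $j$ divides $m$ or $q$. Hence $j = q$ or $j = m$.

If $j = m$, then the generator of $H^m(B_1)$ restricts to zero on the fiber. So the composite $\Sph^q \times \Sph^q \to B \to B_2$ is surjective on cohomology. Comparing ranks, it is an isomorphism on cohomology, and hence a homotopy equivalence. In either case $\Sph^q$ is a direct factor of $B$ up to homotopy.

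Let $\tau \colon B \to \Sph^q$ be the projection to this factor. It pulls the generator back to a primitive element of $H^q(B) \cong H^q(\Sph^q \times \Sph^q)$. So $\tau$ has odd degree $d$ on one of the two spheres in the fiber, say that of $v_1$. Restricting to $\{v_2 = s(v_0)\}$, we get a map from the sphere bundle of $\mathcal{E}$ to $\Sph^q$ of degree $d$ on each fiber.

We have $T\Sph^m = \mathcal{E}$ for $\K = \R$, and $T\Sph^m = \mathcal{E} \oplus \R$ for $\K = \C$. Extending radially, and by the identity on the summand $\R$, gives a proper map $T\Sph^m \to \R^m$ of degree $d$ on each tangent space. Stereographic projection identifies $T\Sph^m$ with the complement of the antidiagonal in $\Sph^m \times \Sph^m$. Sending the antidiagonal to $\infty$, we obtain a map $\Sph^m \times \Sph^m \to \Sph^m$. It has degree $\pm d$ on the second factor. It is constant on the antidiagonal, so it has degree $\pm d$ on the first factor too. Its Hopf construction $\Sph^{2m+1} \to \Sph^{m+1}$ therefore has the odd Hopf invariant $\pm d^2$. By Adams' theorem \cite{Ad}, this forces $m \in \{1,3,7\}$, a contradiction.
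\end{proof}

Among the Stiefel manifolds we include the spheres and the groups $\SO(k)$, $\UU(k)$ and $\mathrm{Sp}(k)$.

\begin{theorem}\label{thm_stiefel}
The $\SO(10)$-orbit with $\lambda = (8,6,3,0,0)$ has a Lagrangian GC fiber diffeomorphic to $B_\R \times (\Sph^1)^5$. The $\UU(10)$-orbit with $\lambda = (8,6,3,0,0,0,0,-3,-6,-8)$ has one diffeomorphic to $B_\C \times (\Sph^1)^{10}$. Neither fiber is homotopy equivalent to a product of real, complex and quaternionic Stiefel manifolds.
\end{theorem}

\begin{proof}
In the orthogonal case, let $\bu^{(k)} = 0$ for $k \leq 6$, and
\[
\bu^{(7)} = (2,0,0), \qquad \bu^{(8)} = (5,1,0,0), \qquad \bu^{(9)} = (7,4,0,0), \qquad \bu^{(10)} = (8,6,3,0,0).
\]
In the unitary case, replace each row by the full list of eigenvalues of $D_{\bu^{(k)}}$. The inequalities \eqref{equ_interlace} hold. Each non-zero value occurs exactly once. Its word is $\sW$ if it lies in the top row, and otherwise it is $\sW\sM$, which contributes a circle. The word of $0$ is $\sW^6\sM\sM\sW\sM$. So the fiber is Lagrangian by Lemma \ref{lemma_model}(1).

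We follow the tower of Lemma \ref{lemma_model}(3) for the word of $0$. After $\sW^6$ we have $\K^6$ over a point. The next two letters choose unit vectors $v_0$ and $v_1 \perp v_0$. The letter $\sW$ produces the bundle $\{v_0, v_1\}^\perp \oplus \K$, which $v_1$ identifies with $v_0^\perp$. The last letter chooses a unit vector $v_2$ in it. Thus $F_{\sigma(0)} = B_\K$.

Suppose that the fiber is homotopy equivalent to a product of Stiefel manifolds. Passing to universal covers and using Lemma \ref{lemma_indec}, we find that $B_\K$ is homotopy equivalent to the universal cover of a single connected Stiefel manifold. If that manifold is a group, its universal cover is contractible or has $\pi_3 \neq 0$. Otherwise it is simply connected, and its first non-zero homotopy group is cyclic. But the first non-zero homotopy group of $B_\K$ is $\pi_q \cong \Z^2$, with $q \geq 4$. This is a contradiction.
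\end{proof}

\end{document}
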